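\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Gm}{\mathbb G_m}
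\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\oP}{\overline P}
\newcommand{\oq}{\overline q}
\newcommand{\oS}{\overline S{}^0}

\title[Semi-abelian varieties in positive characteristic]{Effective characterization of semi-abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a positive characteristic form of a conjecture of Mendes Lopes, Pardini and Tirabassi, with a bound that does not depend on the dimension. Let $V$ be a smooth quasi-projective variety in characteristic $p$ that has a non-zero logarithmic canonical form fixed by the Cartier operator, and whose logarithmic plurigenus of order $\max\{p,4\}$ is one. Then the Albanese morphism of $V$ is dominant with geometrically integral generic fiber. If the dimensions agree, it is an isomorphism outside a subset of codimension two in the target. For varieties of maximal Albanese dimension, no hypothesis on the Cartier operator is needed. For $p\geq5$ the general bound is optimal up to one, and over the complex numbers no bound independent of the dimension exists.
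\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Chen and Hacon \cite{CH}, three numbers are enough to recognize a complex abelian variety up to birational equivalence: the irregularity and the first two plurigenera. In characteristic $p$, non-effective characterizations were found by Hacon, Patakfalvi and Zhang \cite{HP,HPZ} (see also \cite{Ejiri}), and effective ones by Baudin \cite{Bau1}. In particular, Baudin shows that the Albanese morphism of a normal proper variety is a fibration when $P_2=1$ and some non-zero canonical form is fixed by the Cartier operator. Our aim is to treat varieties in characteristic $p$ that need not be proper.

Let $V$ be a smooth quasi-projective variety over an algebraically closed field $k$, and let $a_V\colon V\to\Alb(V)$ be its universal morphism to a semi-abelian variety. We use the following invariants:
\begin{itemize}
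\item $\oq(V)=\dim\Alb(V)$;
\item $\oP_m(V)$ is the dimension of the space of \emph{logarithmic $m$-canonical forms}, that is, of sections of $\omega_V^{\otimes m}$ with a pole of order at most $m$ along every divisorial valuation of $k(V)$;
\item in positive characteristic, $\oS(V)$ is the span of the logarithmic canonical forms fixed by the Cartier operator.
\end{itemize}
No resolution of singularities is involved, and $\oP_m(V)$ is the usual logarithmic plurigenus whenever $V$ has a simple normal crossing compactification. Borrowing Iitaka's term, we call $a_V$ a \emph{WWPB equivalence} if it is an isomorphism over an open subset of $\Alb(V)$ whose complement has codimension at least $2$. Our starting point is the following conjecture.

\begin{conjecture}[\cite{MLPT}, as formulated in \cite{BT}]
For each $d$ there is an integer $m(d)$ with the following property. If $V$ is a smooth complex variety with $\oq(V)=\dim V=d$ and $\oP_1(V)=\dots=\oP_{m(d)}(V)=1$, then $a_V$ is a WWPB equivalence.
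\end{conjecture}

The non-effective statement goes back to Kawamata \cite{Kaw}, and was completed in \cite{Footnote} and its addendum. Mendes Lopes, Pardini and Tirabassi \cite{MLPT} showed that the optimal value of $m(2)$ is $3$. Baudin and Tirabassi \cite{BT} proved that two plurigenera suffice in any dimension if $V$ has maximal Albanese dimension, or if the torus part of $\Alb(V)$ has dimension at most one. They single out the dominance of $a_V$ as the main difficulty. Their arguments use resolution of singularities, generic smoothness and vanishing theorems of Hodge-theoretic origin, and we know of no effective result for open varieties in characteristic $p$.

Our main theorem proves the analogue of the conjecture in characteristic $p$, under the same Frobenius stability hypothesis as in \cite{Bau1}. A single plurigenus works in all dimensions.

\begin{mainthm}\label{A}
Let $V$ be a smooth variety in characteristic $p>0$ such that
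\[ \oS(V)\neq0\qquad\text{and}\qquad\oP_{\max\{p,4\}}(V)=1. \]
Then $a_V$ is dominant, its generic fiber is geometrically integral, and the compact part of $\Alb(V)$ is ordinary. If moreover $\oq(V)=\dim V$, then $a_V$ is a WWPB equivalence.
\end{mainthm}

Theorem \ref{general} below is a more general version, which characterizes all semi-abelian varieties, ordinary or not. For varieties of maximal Albanese dimension, the hypothesis on the Cartier operator can be removed. The next statement allows $a_V$ to be inseparable or wildly ramified.

\begin{mainthm}\label{B}
Let $V$ be a smooth variety of maximal Albanese dimension in characteristic $p>0$. Then $\oP_1(V)\geq1$, and $a_V$ is a WWPB equivalence if and only if $\oP_{\max\{p,4\}}(V)=1$.
\end{mainthm}

For tori we also obtain bounds that are independent of $p$.

\begin{mainthm}\label{C}
Let $V$ be a smooth variety of dimension $n\geq1$ in characteristic $p>0$, with units $u_1,\dots,u_n$ that are multiplicatively independent modulo $k^*$. Assume that either
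\begin{enumerate}
\item the $u_i$ are algebraically independent and $\oP_2(V)=1$, or
\item $\oS(V)\neq0$ and $\oP_{\min\{p,n+1\}}(V)=1$.
\end{enumerate}
Then $\Alb(V)\cong\Gm^n$ and $a_V$ is a WWPB equivalence. If $V$ is affine, then $V\cong\Gm^n$.
\end{mainthm}

The appearance of $p$ in Theorem \ref{A} cannot be avoided.

\begin{mainthm}\label{D}
Let $k$ have any characteristic, and let $N\geq4$ be invertible in $k$. There is a smooth variety $V$ with $\oq(V)=\dim V=(N-1)(N-2)$ and $\oP_1(V)=\dots=\oP_{N-1}(V)=1$ whose Albanese morphism is not dominant. If $k$ has characteristic $p>0$ and $N$ divides $p-1$, then $\oS(V)\neq0$.
\end{mainthm}

Taking $N=p-1$, we see that for $p\geq5$ the optimal bound in Theorem \ref{A} is $p-1$ or $p$. We also see that no bound independent of the dimension exists over $\mathbb C$, or in characteristic $p$ if $\oS(V)\neq0$ is weakened to $\oP_1(V)=1$. We do not prove the complex conjecture itself, and we do not claim that the bound in Theorem \ref{B} is optimal.

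Section \ref{sec:bg} collects the preliminaries, including a non-vanishing result for residues. Section \ref{sec:dom} proves dominance and separability. The key observation is that, when $\oP_p(V)=1$, the Cartier operator of $V$ is computed on functions from $\Alb(V)$ by a translation invariant differential operator, and the universal property determines this operator. In Section \ref{sec:fib} we show that a ramified or missing divisor produces a multivalued function whose derivatives are logarithmic $4$-canonical forms, and we deduce Theorems \ref{A} and \ref{B}. Theorems \ref{C} and \ref{D} are proven in Sections \ref{sec:tori} and \ref{sec:ex}.

Some ingredients are borrowed. Taking residues along the zero divisor of the canonical form is an idea of Kawamata and Viehweg \cite{KV}, used for open varieties in \cite{MLPT,BT}. Obtaining sections of Cartier modules from generic vanishing is due to \cite{HP,Bau2}. For proper varieties, the inequality $P_1\geq1$ of Theorem \ref{B} is in \cite{Bau2}, and both separability and maximal Albanese dimension are studied in \cite{Bau1}.

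\subsection{Notations}
\begin{itemize}
\item Outside Section \ref{sec:ex}, the algebraically closed field $k$ has characteristic $p>0$. Varieties are integral and quasi-projective over $k$, and $F$ is the absolute Frobenius.
\item For a function field $K$ over $k$, we write $\omega_K$ for its space of top degree forms. If $E$ is a prime divisor on a normal model of $K$ and $\eta\in\omega_K$, we set
\[ \ell_E(\eta)=1+\ord_E(\eta). \]
Thus $\ell_E(\eta)\geq0$ means that $\eta$ has at most a simple pole along $E$.
\item A \emph{compactification} $(X,D)$ of $V$ is a normal projective variety $X$ with a reduced divisor $D$ such that $V=X\setminus D$.
\item A morphism $g$ \emph{contracts} a prime divisor $\Gamma$ if $\dim g(\Gamma)<\dim\Gamma$.
\end{itemize}

\section{Background and preliminary results}\label{sec:bg}

\subsection{Semi-abelian varieties and Albanese maps}
Let $G$ be an extension of an abelian variety $A$, its \emph{compact part}, by $\Gm^r$. It is the complement of a simple normal crossing divisor $\Delta$ in a $(\bP^1)^r$-bundle $\pi\colon Z\to A$. A \emph{chart} is an affine open subset $U\subseteq A$ with \'etale coordinates $y_i$, together with a trivialization of the torsor $G$ over $U$, with fiber coordinates $x_1,\dots,x_r$.

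Let $\fg$ be the space of invariant vector fields on $G$. Over a chart,
\begin{equation}\label{frame}
\cO(U)\otimes_k\fg=\bigoplus_i\cO(U)\,\partial_{y_i}\oplus\bigoplus_j\cO(U)\,x_j\partial_{x_j},
\end{equation}
since both sides consist of the vector fields invariant under $\Gm^r$. Hence the invariant $1$-forms give a frame of $\Omega^1_Z(\log\Delta)$. We fix a non-zero invariant top form $\omega_G$. In a chart it is $\omega_A\wedge\dlog x_1\wedge\dots\wedge\dlog x_r$, where $\omega_A$ is an invariant top form on $A$.

The Albanese morphism of a smooth variety $V$ exists by \cite{Serre}. Every morphism from $V$ to a semi-abelian variety factors uniquely through it, by a homomorphism followed by a translation. The following consequences are classical.

\begin{lemma}\label{alb}
Let $a\colon V\to G$ be the Albanese morphism.
\begin{enumerate}
\item If $a$ lifts, as a rational map, through an isogeny $G'\to G$, then this isogeny is an isomorphism.
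\item If $\rho\colon G\to G'$ is a homomorphism of semi-abelian varieties and $\rho\circ a$ has zero differential, then $\rho$ has zero differential.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the lift is a morphism because $V$ is normal, so the isogeny has a section. In (2), local functions on $G'$ pull back to $p$-th powers on $V$. Thus $\rho\circ a$ factors through the relative Frobenius $G''\to G'$, where $G''^{(p)}=G'$. By the universal property, so does $\rho$.
\end{proof}

\subsection{Logarithmic forms and the Cartier operator}
The finite dimensional space $H^0(X,m(K_X+D))$ can only shrink when a compactification is replaced by one dominating it. Every divisorial valuation without center on $V$ appears on some compactification. Hence, for any given $m$, this space is the space of logarithmic $m$-canonical forms on all sufficiently high compactifications. If $\oP_1(V)\geq1$, then $\oP_m(V)$ is non-decreasing in $m$.

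The Cartier operator $C\colon\omega_K\to\omega_K$ is additive and surjective, and $C(f^p\eta)=fC(\eta)$. If $t_1,\dots,t_n$ is a $p$-basis of $K$ and $\theta=\dlog t_1\wedge\dots\wedge\dlog t_n$, then
\[ C\Big(\sum_{I\in\{0,\dots,p-1\}^n}f_I^p\,t^I\theta\Big)=f_0\,\theta. \]
It commutes with Poincar\'e residues and with pullback along finite separable extensions. It also commutes with the trace map $\omega_{K'}\to\omega_K$ of duality theory, which is $K$-linear and non-zero for every finite extension $K'/K$, separable or not.

\begin{lemma}\label{order}
Let $E$ be a prime divisor on a normal model of $K$. Then $\ell_E(C\eta)\geq\ell_E(\eta)/p$ for all $\eta\in\omega_K$. Moreover, there is a form $\theta$ with $C\theta=\theta$ and $\ell_E(\theta)=0$.
\end{lemma}
\begin{proof}
Let $t_1$ be a uniformizer, let $t_2,\dots,t_n$ lift a $p$-basis of $k(E)$, and define $\theta$ as above. The order of $\sum f_I^pt^I$ is the minimum of the orders of its terms. Indeed, terms with different exponents of $t_1$ have different orders modulo $p$, and the monomials in $t_2,\dots,t_n$ are independent over $k(E)^p$. This order is therefore at most $p\ord_E(f_0)$.
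\end{proof}

In particular, $C$ preserves $\omega_X(D)$ for any reduced divisor $D$ on a normal variety $X$. On $G$ we define
\[ \varphi_G\colon F_*\cO_G\to\cO_G,\qquad\varphi_G(h)=C(h\omega_G)/\omega_G. \]
This map commutes with translations, and by duality the pairing $\varphi_G(hh')$ on $F_*\cO_G$ is perfect. It preserves the functions coming from $A$, and $\varphi_G(1)\neq0$ exactly when $A$ is ordinary.

\subsection{Generic vanishing}
A \emph{Cartier module} on $A$ is a coherent sheaf $\cM$ with a linear map $C\colon F_*\cM\to\cM$. Let $\FM\colon D^b(A)^{\mathrm{op}}\to D^b(\widehat A)$ be the symmetric Fourier--Mukai equivalence \cite{Mukai,Schnell}. It sends sheaves to complexes in degrees $[-\dim A,0]$, and $\cO_A$ to the skyscraper sheaf $k(0)$. It identifies unipotent bundles, that is, iterated extensions of $\cO_A$, with coherent sheaves supported at the origin.

\begin{theorem}[{\cite[Corollary 3.1.4]{HP}, see also \cite{Bau2}}]\label{gv}
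If $\cM$ is a Cartier module on $A$, then $\varinjlim_e\cH^i\FM(F^e_*\cM)=0$ for all $i\neq0$.
\end{theorem}

\begin{definition}
A Cartier module $\cM$ is \emph{negligible} if $\varinjlim_e\cH^0\FM(F^e_*\cM)$ has zero stalk at the origin of $\widehat A$.
\end{definition}

\begin{lemma}\label{negl}
Let $\cM$ be a Cartier module on $A$.
\begin{enumerate}
\item If $\cM$ is negligible, so are its Cartier submodules and quotients.
\item If $\cM$ is not negligible, there is a map $u\colon\cU\to\cM$ from a unipotent bundle such that $C\circ F_*u\neq0$. In particular $H^0(A,\cM)\neq0$.
\item Let $B\subseteq A$ be a closed subvariety, and regard $\omega_{k(B)}$ as a constant sheaf on $B$. If there is a non-zero linear map $\cM\to\omega_{k(B)}$ commuting with $C$, then $\cM$ is not negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{gv}, the colimit in the definition is an exact functor of $\cM$. This gives (1).

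For (2), suppose that $C\circ F_*u=0$ for all such $u$. Frobenius pullbacks of unipotent bundles are unipotent. By adjunction, the map
\[ \Hom(\cU,F^{e+1}_*\cM)\to\Hom(\cU,F^e_*\cM) \]
is then zero for every unipotent $\cU$. For a sheaf $\mathcal N$ we have $\Hom(\cU,\mathcal N)=\Hom(\cH^0\FM(\mathcal N),\FM(\cU))$. So the image of each transition map in the colimit is killed by all maps to sheaves of finite length at the origin. By Krull's intersection theorem its stalk is zero, and $\cM$ is negligible. Finally, a sheaf with no global sections receives no non-zero map from a unipotent bundle.

For (3), we first note that $C$ is nilpotent on the cohomology of a negligible module $\mathcal N$. Indeed, the colimits of all cohomology sheaves of $\FM(F^e_*\mathcal N)$ vanish at the origin. Hence
\[ \varinjlim_e\Hom(F^e_*\mathcal N,\cO_A[j])=\varinjlim_e\Hom\big(k(0),\FM(F^e_*\mathcal N)[j]\big)=0 \]
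for all $j$, and we apply Serre duality.

Let $B^\nu$ be the normalization of $B$, let $d=\dim B$, and let $\mathcal I\neq0$ be the intersection of the image of $\cM$ with the direct image of $\omega_{B^\nu}$. It is a Cartier subquotient of $\cM$. A generically surjective map of coherent sheaves on $B$ is surjective on $H^d$. Therefore $H^d(\mathcal I)$ surjects onto $H^d(B^\nu,\omega_{B^\nu})\neq0$, and $C$ is surjective on $H^d(\mathcal I)$. So $\mathcal I$ is not negligible, and neither is $\cM$.
\end{proof}

\subsection{Non-vanishing of residues}
The next result will be our only source of sections.

\begin{proposition}\label{res}
Let $g\colon X\to Z$ be a morphism from a normal projective variety that is generically finite onto its image, with $g(X)\not\subseteq\Delta$. Set $b=\pi\circ g$.
\begin{enumerate}
\item If $D'=g^{-1}(\Delta)_{\mathrm{red}}$, then $b_*\omega_X(D')$ is not negligible.
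\item Let $\Gamma$ be a prime divisor not contracted by $g$, and let $D'$ be the sum of the components of $g^{-1}(\Delta)$ other than $\Gamma$. Then $b_*\omega_X(D'+\Gamma)/b_*\omega_X(D')$ is not negligible.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1) put $S=X$ and $\Gamma=0$. In case (2) put $S=\Gamma$. Let $B=b(S)$ and $\kappa=k(B)$, and choose a chart $U$ meeting $B$. After inverting some of the $x_j$, none of them is identically $\infty$ on $S$. The field $k(S)$ is finite over the field generated by $\kappa$ and the $x_j|_S$. After renumbering, $x_1,\dots,x_s$ is a transcendence basis of $k(S)/\kappa$. On forms with at most a simple pole along $\Gamma$, define $\lambda$ as the composition
\[ \eta\longmapsto\eta_S\in\omega_{k(S)}\xrightarrow{\ \mathrm{trace}\ }\omega_{\kappa(x_1,\dots,x_s)}\longrightarrow\omega_\kappa. \]
Here $\eta_S=\eta$ in case (1), and $\eta_S$ is the residue in case (2). The last map expands a form over $\kappa((x_1))\cdots((x_s))$ as $\sum_\beta x^\beta\eta_\beta\wedge\dlog x_1\wedge\dots\wedge\dlog x_s$ and returns $\eta_0$. All these maps are $\cO_A$-linear and commute with $C$. In case (2), $\lambda$ vanishes on $b_*\omega_X(D')$. By Lemma \ref{negl}(3), it suffices to show that $\lambda$ is non-zero on $b_*\omega_X(D'+\Gamma)$.

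Remove from $\pi^{-1}(U)$ all components of $\Delta$ that do not contain $g(S)$. What is left is affine, and its preimage $X^\circ$ contains the generic point of $S$. Put $R=H^0(X^\circ,\cO_X)$. The morphism $X^\circ\to\Spec R$ is proper and birational, and it is an isomorphism near the generic point of $S$, since $S$ is not contracted. Hence $H^0(X^\circ,\omega_X(\Gamma))$ has non-zero image in $\omega_{k(S)}$.

The image of $R$ in $k(S)$ has fraction field $k(S)$, so it spans $k(S)$ over $\kappa(x_1,\dots,x_s)$. Therefore $\eta_S$ has non-zero trace for some $\eta\in H^0(X^\circ,\omega_X(\Gamma))$. The functions $x_1,\dots,x_s$ are units on $X^\circ$. After multiplying $\eta$ by a Laurent monomial in them, we have $\lambda(\eta)\neq0$.

Over $U$, the form $\eta$ has at most a simple pole along $\Gamma$, and its other poles lie in $D'$. By Lemma \ref{order}, for large $e$ and all $h\in\cO(U)$, the form $C^e(h\eta)$ is a section of $\omega_X(D'+\Gamma)$ over $b^{-1}(U)$. Its image under $\lambda$ is $C^e(h\lambda(\eta))$. This is non-zero for some $h$, because the image of $\cO(U)$ spans $\kappa$ over $\kappa^{p^e}$.
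\end{proof}

\section{Dominance and separability}\label{sec:dom}

In this section and the next, $V$ is a smooth variety with function field $K$ and Albanese morphism $a\colon V\to G$. We fix a compactification $(X,D)$ that computes $\oP_m(V)$ for $m\leq\max\{p,4\}$, and on which $a$ extends to $g\colon X\to Z$. Put $b=\pi\circ g$.

Let $\cO$ be the local ring of $G$ at the image of the generic point of $V$. We call $\sigma\in\omega_K$ \emph{null} if $C(a^*h\cdot\sigma)=0$ for all $h\in\cO$. The null forms make up an $\cO$-module.

\begin{proposition}\label{key}
Assume that $\oP_1(V)=\oP_p(V)=1$, and let $\omega$ be a non-zero logarithmic canonical form. Let $\sigma\in\omega_K$ be a form that is not null. Suppose that $b(X)$ is covered by charts $U$ for which $\sigma$ differs by a null form from some $\sigma_U\in H^0(b^{-1}(U),\omega_X(D))$. Then there is $c\in k^*$ such that
\begin{equation}\label{compat}
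C(a^*h\cdot\sigma)=c\,a^*\varphi_G(h)\cdot\omega\qquad\text{for all }h\in\cO,
\end{equation}
and $a$ is dominant and separable.
\end{proposition}

Theorem \ref{A} only needs the case $\sigma=\omega$. The extra freedom is used for Theorem \ref{B}.

\begin{proof}
Consider the non-zero $\cO^p$-linear map
\[ \Psi\colon\cO\to K,\qquad\Psi(h)=\big(C(a^*h\cdot\sigma)/\omega\big)^p. \]

\emph{Step 1: $\Psi$ comes from an invariant differential operator.} Let $\mathfrak u$ be the commutative $k$-algebra of operators generated by $\fg$. It has a basis $\{\xi_\nu\}$ made of the monomials with exponents less than $p$ in a basis of $\fg$. This is also an $\cO$-basis of $\End_{\cO^p}(\cO)$. Since $\cO$ is free over $\cO^p$, there are unique $f_\nu\in K$ with
\[ \Psi=\sum_\nu f_\nu\cdot(a^*\circ\xi_\nu). \]
We claim that the $f_\nu$ are constant.

Take a chart $U$ as in the statement that meets $b(X)$. The monomials $y^Jx^\beta$ with exponents in $\{0,\dots,p-1\}$ form a basis of $\cO$ over $\cO^p$. Let $e_{J,\beta}\in\End_{\cO^p}(\cO)$ send $y^Jx^\beta$ to $x^\beta$ and kill the other monomials. It is the composition of a polynomial in the $x_j\partial_{x_j}$, which projects onto the weight $\beta$ modulo $p$, with an operator in the ring generated by $\cO(U)$ and the $\partial_{y_i}$. By \eqref{frame}, it lies in $\cO(U)\otimes\mathfrak u$. Evaluating on the basis gives
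\[ \Psi=\sum_{J,\beta}f_{J,\beta}\cdot(a^*\circ e_{J,\beta}),\qquad\text{where}\quad f_{J,\beta}\,\omega^{\otimes p}=x^{-\beta}\,C(y^Jx^\beta\sigma_U)^{\otimes p}. \]
Here we write $x_j,y_i$ also for their pullbacks. The form on the right is regular on $V\cap b^{-1}(U)$. Along a component $E$ of $D$ meeting $b^{-1}(U)$, Lemma \ref{order} gives
\[ p\,\ell_E\big(C(y^Jx^\beta\sigma_U)\big)\geq\ord_E(x^\beta), \]
so this form has a pole of order at most $p$.

Each $f_\nu$ is an $\cO(U)$-linear combination of the $f_{J,\beta}$. As $U$ varies, we obtain $f_\nu\omega^{\otimes p}\in H^0(X,p(K_X+D))=k\,\omega^{\otimes p}$. Thus $\Psi=a^*\circ\xi$ for some non-zero $\xi\in\mathfrak u$.

\emph{Step 2: we identify $\xi$.} Let $\fh=\{\partial\in\fg\mid\partial\xi=0\}$. This is a restricted Lie subalgebra, so it is the Lie algebra of a subgroup scheme $H\subseteq G$ of height at most one.

The forms $d(\xi h)$, for $h$ a local function on $G$, are sections of $\fh^\perp\otimes\cO_G$. They generate this bundle at every closed point $z$. Indeed, if $\partial\in\fg$ and $(\partial\xi h)(z)=0$ for all $h$, then $\partial\xi=0$ by translation invariance.

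Now $a^*(\xi h)=\Psi(h)$ is a $p$-th power, so $a^*d(\xi h)=0$. Hence all forms in $\fh^\perp$ pull back to zero on $V$, and $V\to G/H$ has zero differential. Lemma \ref{alb}(2) gives $\fh=\fg$.

So $\xi h$ is always a $p$-th power, and $h\mapsto(\xi h)^{1/p}$ is a non-zero linear map $F_*\cO_G\to\cO_G$. By duality it equals $h\mapsto\varphi_G(vh)$ for a unique regular function $v$. It commutes with translations, so $v$ is constant. This proves \eqref{compat}.

\emph{Step 3: conclusion.} Let $t_1,\dots,t_{\dim G}$ be the coordinates $y_i,x_j$ of a chart meeting $b(X)$. Let $\{h_I\}$ be the basis of $F_*\cO$ dual to $\{t^I\}$ under $\varphi_G$. Suppose that $\sum_Ic_I^p\,a^*t^I=0$ with $c_I\in K$. Multiplying by $a^*h_I\cdot\sigma$ and applying $C$, we get $c_I=0$ from \eqref{compat}. Thus the $a^*t_i$ are $p$-independent in $K$. Equivalently, their differentials are linearly independent, so $a$ is dominant and separable.
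\end{proof}

\section{The fibers of the Albanese morphism}\label{sec:fib}

Most of this section is devoted to the following statement.

\begin{proposition}\label{fiber}
Assume that $\oP_1(V)=\oP_4(V)=1$, that $a$ is dominant and separable, and that a non-zero logarithmic canonical form $\omega$ satisfies $C(h\omega)=\varphi_G(h)\,\omega$ for all $h\in k(G)$. Then $k(G)$ is algebraically closed in $K$. Moreover, every prime divisor of $G$ is dominated by a component of multiplicity one of its pullback to $V$.
\end{proposition}

We keep these hypotheses until the proposition is proven. Let $L$ be the algebraic closure of $k(G)$ in $K$. It is finite and separable over $k(G)$. So $\fg$ acts on $L$ by derivations, and we may view $\omega_G$ as a non-zero element of $\omega_L$. Since $L=L^p\,k(G)$, we have
\begin{equation}\label{compatL}
C(h\omega)/\omega=C(h\omega_G)/\omega_G\qquad\text{for all }h\in L.
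\end{equation}

For a prime divisor $E$ of $X$, the restriction of $\ord_E$ to $L$ is trivial or divisorial. With finitely many exceptions, a non-trivial restriction is a multiple of the valuation of a divisor on the normalization of $Z$ in $L$. Extracting the exceptions, we obtain a normal projective model $g_Y\colon Y\to Z$ of $L$ such that every non-trivial restriction has the form
\[ \ord_E|_L=e_E\ord_{E'} \]
for a prime divisor $E'$ of $Y$. In this case we put $\alpha(E)=e_E\,\ell_{E'}(\omega_G)$. Being pulled back from a logarithmic form on $(Z,\Delta)$, the form $\omega_G$ has at most simple poles on $Y$, all of them over $\Delta$. So $\alpha(E)\geq0$, and $\alpha(E)\geq1$ if $E$ meets $V$.

\begin{lemma}\label{compare}
We have $\ell_E(\omega)\geq\alpha(E)$.
\end{lemma}
\begin{proof}
By Lemma \ref{order}, there is $h\in L$ such that $h\omega_G$ is fixed by $C$ and $\ell_{E'}(h\omega_G)=0$. Then $\ord_E(h)=-\alpha(E)$. By \eqref{compatL}, $h\omega$ is fixed by $C$ too. Hence $\ell_E(h\omega)\geq\ell_E(h\omega)/p$, that is, $\ell_E(h\omega)\geq0$.
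\end{proof}

Let $\Gamma$ be a prime divisor of $Y$ not contracted by $g_Y$. We call it \emph{bad} in either of the following cases:
\begin{itemize}
\item $\Gamma$ lies over $\Delta$, and $\omega_G$ has no pole along $\Gamma$;
\item $\Gamma$ does not lie over $\Delta$, and $\alpha(E)\geq2$ for every $E$ that meets $V$ and has $E'=\Gamma$.
\end{itemize}
The second case includes the possibility that there is no such $E$.

\begin{lemma}\label{nobad}
There are no bad divisors.
\end{lemma}
\begin{proof}
Suppose that $\Gamma$ is bad. Let $D'$ be the sum of the components of $g_Y^{-1}(\Delta)$ other than $\Gamma$, so that $\omega_G$ is a section of $\omega_Y(D')$. Dividing by $\omega_G$ identifies $(\pi g_Y)_*\omega_Y(D'+\Gamma)$ with a subsheaf $\mathcal L$ of the constant sheaf $L$ on $A$. It contains $\cO_A$ as a Cartier submodule. By Proposition \ref{res}(2), the module $\mathcal L/\cO_A$ has a quotient that is not negligible. Lemma \ref{negl} shows that the finite dimensional space
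\[ T=H^0(A,\mathcal L/\cO_A) \]
is non-zero. Cover $A$ by charts $U_i$. An element $t\in T$ is represented by functions $t_i\in\mathcal L(U_i)$ with $t_i-t_j\in\cO_A(U_i\cap U_j)$.

\emph{Step 1: $\partial t_i\in\cO_A(U_i)$ for all $\partial\in\fg$.} The map $d\colon H^1(A,\cO_A)\to H^1(A,\Omega^1_A)$ is zero \cite{Oda}, so the cocycle $\partial(t_i-t_j)$ is a coboundary. Thus there are $h_i\in\cO_A(U_i)$ such that
\[ f=\partial t_i-h_i\in L \]
does not depend on $i$. We will show that $f\omega^{\otimes4}\in H^0(X,4(K_X+D))$. Then $f$ is constant, as wanted.

Let $E$ be a prime divisor of $X$. There is nothing to check if $\ord_E$ is trivial on $L$. Otherwise, choose $i$ such that $U_i$ meets the image of $E'$. If $t_i\neq0$, then
\[ (\partial t_i)\,\omega_G=dt_i\wedge\iota_\partial\omega_G=t_i\cdot\dlog t_i\wedge\iota_\partial\omega_G. \]
Both $\dlog t_i$ and the contraction $\iota_\partial\omega_G$ have logarithmic poles along $E'$. Therefore
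\[ \ord_{E'}(\partial t_i)\geq\ord_{E'}(t_i)-\ell_{E'}(\omega_G)\geq-2\ell_{E'}(\omega_G), \]
and $\ord_E(f)\geq-2\alpha(E)$. We distinguish three cases, using Lemma \ref{compare} in the first two.
\begin{itemize}
\item If $E\subseteq D$, then $\ord_E(f)+4\ell_E(\omega)\geq2\alpha(E)\geq0$.
\item If $E$ meets $V$ and $\alpha(E)\geq2$, then $\ord_E(f)+4\ord_E(\omega)\geq2\alpha(E)-4\geq0$.
\item If $E$ meets $V$ and $\alpha(E)=1$, then $\ord_{E'}(\omega_G)=0$. As $\Gamma$ is bad, $E'$ is not a component of $D'+\Gamma$. So $t_i$ and $dt_i\wedge\iota_\partial\omega_G$ are regular along $E'$, and hence so is $f$.
\end{itemize}

\emph{Step 2: every element of $T$ has a $p$-th root in $T$.} By Step 1 and \eqref{frame}, we can write $dt_i=\gamma+\sum_jc_j\dlog x_j$ with $\gamma\in\Omega^1_A(U_i)$ and $c_j\in\cO_A(U_i)$. The derivation $\delta=x_j\partial_{x_j}$ of $L$ satisfies $\delta^p=\delta$ and $\delta c_j=0$. Thus $c_j=\delta t_i=\delta^{p-1}c_j=0$.

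So $\gamma$ becomes exact in the separable extension $L/k(A)$. It is therefore closed and killed by the Cartier operator on closed $1$-forms. Hence $\gamma=dh_i'$ with $h_i'\in\cO_A(U_i)$, and $t_i-h'_i=s_i^p$ for some $s_i\in L$.

The sheaf $\mathcal L$ is defined by non-positive lower bounds on orders of vanishing, so $s_i\in\mathcal L(U_i)$. An element of $L$ whose $p$-th power is a local section of $\cO_A$ lies in $\cO_A$, by separability and normality. So the $s_i$ define an element $s\in T$ with $s^p=t$.

\emph{Step 3: contradiction.} By the last observation, the $p$-th power map on $H^0(A,L/\cO_A)$ is injective. The image of $T$ under it has the same dimension as $T$, and contains $T$ by Step 2. So it restricts to a bijective $p$-linear endomorphism of $T$, which has a non-zero fixed vector $t$.

For this $t$ we have $t_i^p-t_i\in\cO_A(U_i)$. The field $k(A)(t_i)\subseteq L$ does not depend on $i$. It differs from $k(A)$, since otherwise the $t_i$ would be regular and $t$ would vanish. It is therefore the function field of an \'etale cover $A'\to A$ of degree $p$. By the Serre--Lang theorem \cite[\S18]{Mum}, this cover is an isogeny. Then $a$ lifts rationally through the isogeny $G\times_AA'\to G$, contradicting Lemma \ref{alb}(1).
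\end{proof}

\begin{proof}[Proof of Proposition \ref{fiber}]
Let $\Gamma$ be a prime divisor of $Y$ not contracted by $g_Y$. If $\Gamma$ does not lie over $\Delta$, Lemma \ref{nobad} gives a divisor $E$ meeting $V$ with $E'=\Gamma$, $e_E=1$ and $\ord_\Gamma(\omega_G)=0$. In particular $g_Y$ is unramified along $\Gamma$.

If $\Gamma$ lies over $\Delta$, say over $\{x_1=0\}$, then $\omega_G$ has non-zero residue along $\Gamma$. Up to sign, this residue is
\[ \ord_\Gamma(x_1)\cdot(\omega_A\wedge\dlog x_2\wedge\dots\wedge\dlog x_r)|_\Gamma. \]
So the ramification index is prime to $p$ and the residue field extension is separable. In other words, $g_Y$ is tamely ramified along $\Gamma$.

Choose $N$ prime to $p$ and divisible by all these ramification indices. The multiplication $[N]\colon G\to G$ is \'etale, and has ramification index $N$ along each component of $\Delta$. Let $L'$ be a component of the base change of $L/k(G)$ along $[N]$. By Abhyankar's lemma and purity of the branch locus \cite{SGA1}, the normalization of $Z$ in $L'$ is \'etale over $Z$. Since $Z$ is a $(\bP^1)^r$-bundle over $A$, this cover comes from an \'etale isogeny $A'\to A$.

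Thus $L$ is an intermediate field of the \'etale isogeny $G\times_AA'\to G\xrightarrow{[N]}G$. By Galois theory, it is the function field of an isogeny onto $G$. Lemma \ref{alb}(1) gives $L=k(G)$. The last assertion now follows from the first paragraph.
\end{proof}

\begin{theorem}\label{general}
Assume that $\oP_1(V)=\oP_{\max\{p,4\}}(V)=1$, and that a non-zero logarithmic canonical form $\omega$ is not null. Then $a$ is dominant with geometrically integral generic fiber, and every prime divisor of $G$ is dominated by a component of multiplicity one of its pullback. If $\oq(V)=\dim V$, then $a$ is a WWPB equivalence.

Conversely, if $a$ is a WWPB equivalence, then $\oP_m(V)=1$ for all $m\geq1$ and $\omega$ is not null.
\end{theorem}
\begin{proof}
Apply Proposition \ref{key} with $\sigma=\omega$. After rescaling $\omega$ we have $c=1$, so Proposition \ref{fiber} applies. The extension $K/k(G)$ is separable and $k(G)$ is algebraically closed in $K$, so the generic fiber is geometrically integral.

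If the dimensions agree, $a$ is birational, and every prime divisor of $G$ has the same local ring as a prime divisor of $V$. So $a^{-1}$ is defined on an open set $G^\circ$ whose complement has codimension at least $2$. It is a section of $a$ over $G^\circ$, hence a closed immersion into the variety $a^{-1}(G^\circ)$, hence an isomorphism onto it.

For the converse, $a^*\omega_G$ is a logarithmic canonical form that is not null. If $f\cdot a^*\omega_G^{\otimes m}$ is logarithmic, then $f$ has no pole along any divisor of $Z$, so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have $\oP_1(V)=1$, and a non-zero form fixed by $C$ is not null. So Theorem \ref{general} applies. Taking $h=1$ in \eqref{compat} gives $\varphi_G(1)\neq0$, so $A$ is ordinary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{res}(1) and Lemma \ref{negl}(1), the module $\cM=b_*\omega_X(D)$ is not negligible. By Lemma \ref{negl}(2), we have $\oP_1(V)\geq1$, and there is a map $u\colon\cU\to\cM$ from a unipotent bundle whose image contains a form that is not null.

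Filter $\cU$ by subbundles $0=\cU_0\subset\cU_1\subset\cdots$ with quotients $\cO_A$. Let $j$ be minimal such that $u(\cU_j)$ contains a form that is not null. For each chart $U$ meeting $b(X)$, lift the section $1$ of $\cU_j/\cU_{j-1}$ to $\cU_j(U)$, and let $\sigma_U$ be the image of this lift under $u$. By the choice of $j$, the $\sigma_U$ are not null, and their differences are null.

Assume now that $\oP_{\max\{p,4\}}(V)=1$. Proposition \ref{key} shows that $a$ is dominant and separable. It is also generically finite, so $a^*\omega_G$ is a non-zero logarithmic canonical form that is not null. Both implications now follow from Theorem \ref{general}.
\end{proof}

\section{Trivial compact part}\label{sec:tori}

For maps to a torus, dominance can be proven with a bound independent of $p$. The argument attaches a polytope to each canonical form and studies the topology of the union of these polytopes.

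\begin{proposition}\label{units}
Let $V$ be a smooth variety with $\oS(V)\neq0$ and $\oP_{s+1}(V)=1$. Then any $s$ units $u_1,\dots,u_s$ that are multiplicatively independent modulo $k^*$ are algebraically independent.
\end{proposition}
\begin{proof}
We use induction on $s$, the case $s=0$ being empty. Let $\omega\neq0$ be a logarithmic canonical form with $C\omega=\omega$, let $K=k(V)$, and let $(X,D)$ be a compactification computing $\oP_{s+1}(V)$. Suppose that $f(u)=0$ for a non-zero Laurent polynomial $f=\sum_\gamma c_\gamma z^\gamma$.

For a component $E$ of $D$, put $v_E=(\ord_Eu_1,\dots,\ord_Eu_s)$. For $0\neq\eta\in H^0(V,\omega_V)$, put
\[ P(\eta)=\{\alpha\in\bR^s\mid\langle\alpha,v_E\rangle\leq\ell_E(\eta)\text{ for all }E\subseteq D\}. \]
This set is compact. Otherwise some $0\neq\beta\in\bZ^s$ would satisfy $\langle\beta,v_E\rangle\leq0$ for all $E$, and $u^{-\beta}$ would be constant. We have $P(u^\beta\eta)=P(\eta)+\beta$.

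The forms whose polytope meets the unit cube lie in a finite dimensional space, on which each $\ell_E$ takes finitely many values. So the polytopes form a locally finite family, with finitely many members up to translation by $\bZ^s$. Let $\Sigma$ be their union. Distinct connected components of $\Sigma$ are at distance at least $\delta$, for some $\delta>0$.

Let $\Sigma_0$ be the component containing $0\in P(\omega)$, and let $\Lambda\subseteq\bZ^s$ be its stabilizer. Then $\Sigma_0$ is a union of finitely many $\Lambda$-orbits of polytopes, so it lies within bounded distance of $\Lambda_\bR$.

\emph{Step 1: $\Lambda$ has rank $s$.} Take $q=p^e$ so large that the differences of the exponents of $f$ have length less than $q\delta$. Define $w\colon\bZ^s\to K$ by $w(\beta)=(C^e(u^\beta\omega)/\omega)^q$. For all $\beta,\lambda\in\bZ^s$,
\begin{equation}\label{rec}
\sum_\gamma c_\gamma\,w(\beta+\gamma)=0,\qquad w(\beta+q\lambda)=u^{q\lambda}w(\beta).
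\end{equation}
If $w(\beta)\neq0$, then $\beta/q\in P(C^e(u^\beta\omega))\subseteq\Sigma$ by Lemma \ref{order}.

Let $w_0$ agree with $w$ on $q\Sigma_0$ and vanish elsewhere. Then $w_0(0)=1$. By the choice of $q$, the non-zero terms of each sum in \eqref{rec} come from a single component of $\Sigma$. Hence $w_0$ satisfies the first relation, and it satisfies the second one for $\lambda\in\Lambda$.

Suppose that $\Lambda'=\Lambda_\bR\cap\bZ^s$ has rank less than $s$, and choose a total order on the group $\bZ^s/\Lambda'$. The support of $w_0$ meets finitely many cosets of $\Lambda'$. Let $\beta_0+\Lambda'$ be the largest one. After multiplying $f$ by a monomial, the smallest coset containing an exponent of $f$ is $\Lambda'$. Let $0\neq f_0\in k[\Lambda']$ be the corresponding part of $f$.

The ring $K[\Lambda']$ acts by shifts on $K$-valued functions on $\beta_0+\Lambda'$. The restriction of $w_0$ to this coset is non-zero, and it is killed by $f_0$ and by all $z^{q\lambda}-u^{q\lambda}$ with $\lambda\in\Lambda$. So these elements have a common zero over $\overline K$. Since $q\Lambda$ has finite index in $\Lambda'$, this zero has the form $z^\lambda=\varepsilon(\lambda)u^\lambda$, where $\varepsilon$ takes values in the roots of unity of $k$. The vanishing of $f_0$ there is a non-trivial algebraic relation between the units given by a basis of $\Lambda'$. This contradicts the induction hypothesis.

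\emph{Step 2: contradiction.} Choose linearly independent $\lambda_1,\dots,\lambda_s\in\Lambda$, and paths $\tau_j\colon[0,1]\to\Sigma_0$ from $0$ to $\lambda_j$. The map $(t_j)\mapsto\sum_j\tau_j(t_j)$ induces a self-map of $\bR^s/\bZ^s$ of degree $\det(\lambda_1,\dots,\lambda_s)\neq0$. This self-map is therefore surjective.

Let $\alpha\in\Sigma$. As $\Sigma$ is periodic, we find non-zero forms $\eta_1,\dots,\eta_s$ and points $\alpha_j\in P(\eta_j)$ with $\alpha+\sum_j\alpha_j=0$. For every $\eta$ with $\alpha\in P(\eta)$, we get
\[ \eta\,\eta_1\cdots\eta_s\in H^0\big(X,(s+1)(K_X+D)\big). \]
This space has dimension one, so $\alpha$ determines $\eta$ up to a scalar. Hence two polytopes of our family that meet are equal. So $\Sigma_0=P(\omega)$ is compact, which contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We first reduce (2) to (1). If $n+1\leq p$, apply Proposition \ref{units}. Otherwise $\oP_p(V)=1$, and $a_V$ is dominant by Proposition \ref{key}. Up to constants, the $u_i$ come from independent characters of $\Alb(V)$, so they are algebraically independent. In both cases $\oP_2(V)=1$.

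Assume (1). Then $V$ has maximal Albanese dimension, so it has a logarithmic canonical form $\omega\neq0$ by Theorem \ref{B}. Choose a compactification $(X,D)$ that computes $\oP_2(V)$, and on which the $u_i$ define a morphism $g\colon X\to(\bP^1)^n$. Put $R=\operatorname{div}(\omega)+D\geq0$.

Suppose that $g$ does not contract some component $\Gamma$ of $R$. We apply Proposition \ref{res}(2) with $A$ a point. It gives a form $\eta$ with at most simple poles, all in $D\cup\Gamma$, and with an actual pole along $\Gamma$. Then $\omega\eta$ and $\omega^{\otimes2}$ are independent sections of $2(K_X+D)$, which is impossible.

So $g$ contracts all components of $R$. A function with poles only along $R$ is then regular in codimension one on the normalization of $(\bP^1)^n$ in $k(V)$, hence constant. Therefore $\oP_m(V)=1$ for all $m$, and $a_V$ is a WWPB equivalence by Theorem \ref{B}. The induced map $\Alb(V)\to\Gm^n$ is finite and surjective, so $\Alb(V)$ is a torus of dimension $n$.

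Finally, $V$ and $\Alb(V)$ have the same ring of regular functions, by normality of $\Alb(V)$. If $V$ is affine, they are therefore isomorphic.
\end{proof}

\section{Sharpness of the bounds}\label{sec:ex}

Here $k$ has arbitrary characteristic. The construction extends to all plurigenera the failure that \cite{MLPT} found for the second plurigenus of surfaces.

\begin{proof}[Proof of Theorem \ref{D}]
Put $c=N-2$, and let $Y\subseteq\bP^{N-1}$ be the Fermat hypersurface $z_0^N+\dots+z_{N-1}^N=0$. It is smooth of dimension $c\geq2$, it has a nowhere vanishing canonical form $\theta$, and $H^1(Y,\cO_Y)=0$. Let $Y^\circ$ be the complement of the simple normal crossing divisor $\{z_0\cdots z_{N-1}=0\}$.

The group $H=\mu_N^N/\mu_N$ acts on $Y$, and it multiplies $\theta$ by the character $\chi(\zeta)=\zeta_0\cdots\zeta_{N-1}$. It acts freely on $Y^\circ$, and $W=Y^\circ/H$ is the complement of $N$ hyperplanes in general position in $\bP^c$.

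Let $(\zeta^{(1)},\dots,\zeta^{(c)})\in H^c$ act on $(Y^\circ)^c\times Y$ factorwise on $(Y^\circ)^c$, and on the last factor by multiplying $z_0$ by $\prod_j\chi(\zeta^{(j)})^{-1}$. The action is free, so
\[ V=\big((Y^\circ)^c\times Y\big)/H^c \]
is smooth of dimension $c(c+1)=(N-1)(N-2)$. The form $\theta^{\boxtimes(c+1)}$ is invariant, and descends to a nowhere vanishing form $\omega$ on $V$.

The order of $H^c$ is invertible in $k$, so all divisorial valuations are tamely ramified in this cover. Hence a pluricanonical form on $V$ is logarithmic if and only if its pullback is. The logarithmic $m$-canonical forms are therefore the $f\omega^{\otimes m}$, where $f$ is an invariant function with poles of order at most $m$ along the boundary of $(Y^\circ)^c\times Y$ in $Y^{c+1}$. Such an $f$ is a function on $W^c$ with poles of order at most $m/N$ along the boundary in $(\bP^c)^c$. For $m<N$ it is constant, so $\oP_m(V)=1$.

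The fibers of the smooth proper morphism $V\to W^c$ are isomorphic to $Y$, and every morphism from $Y$ to a semi-abelian variety is constant. Thus
\[ \Alb(V)=\Alb(W)^c=\Gm^{c(N-1)}. \]
So $\oq(V)=\dim V$, while the image of $a_V$ has dimension $c^2<\dim V$.

Suppose finally that $k$ has characteristic $p>0$ and that $N$ divides $p-1$. The Hasse invariant of $Y$ is the coefficient of $(z_0\cdots z_{N-1})^{p-1}$ in $(\sum_iz_i^N)^{p-1}$, which is
\[ \frac{(p-1)!}{\big(((p-1)/N)!\big)^N}\neq0. \]
After rescaling, $C\theta=\theta$. Then $C\omega=\omega$, so $\oS(V)\neq0$.
\end{proof}

\begin{remark}
The $N-1$ independent units coming from one factor $W$ satisfy an affine linear relation, although $\oP_{N-1}(V)=1$. So the bound $s+1$ of Proposition \ref{units} is optimal whenever $s\geq3$ and $s+1$ divides $p-1$.
\end{remark}

\end{document}
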